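\documentclass[10pt,aps,prd,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Observable linear potentials in galaxy halos from the vacuum energy flux of asymmetric wormholes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static, spherically symmetric solutions of the diffusive two measures theory are studied without reconstructing any scalar potential. For every pair of vacuum energies $\Lambda_-<\Lambda_+\le0$, we prove that the theory has geodesically complete traversable wormholes joining the two vacua. The difference of vacuum energies forces a conserved flux $\gamma$ through the throat. For a small wormhole of size $b$, this flux is $\gamma\simeq b(\Lambda_+-\Lambda_-)/\pi$. In terms of the areal radius, the rotation curve is $v^2\simeq m/R+v_0^2+\gamma R/2-\lambda R^2/3$, with a controlled error, and all four coefficients are integration constants. The linear term therefore acts on orbits, unlike the one previously found for asymmetric wormholes, which is shown to be a coordinate effect. The same law is established for a positive local cosmological constant $\lambda$ up to a fixed fraction of the Hubble radius. A non-zero flux is incompatible with a regular centre or a regular static horizon.
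\end{abstract}

\maketitle

\section{Introduction}

Orbital speeds in the outskirts of spiral galaxies do not decline as the luminous matter would require~\cite{Rubin}. An economical alternative to a dark matter halo is to add to the Newtonian potential a term that grows linearly with distance~\cite{MK,MO}. The difficulty is to find its origin. In conformal gravity, where it was introduced, it has been argued that massive particles do not feel it~\cite{HL}. In mimetic gravity it can be obtained by reconstructing a scalar potential from the desired metric~\cite{MSVZ}, but then the parameters of each galaxy enter the Lagrangian. Without a potential, mimetic gravity gives a logarithmic term~\cite{DR,SG}, in solutions with naked singularities~\cite{Gorji}.

Traversable wormholes~\cite{Ellis,Bronnikov73,MT} offer another possibility, because they can join universes with different vacuum energies. Exact examples with unequal cosmological constants at the two ends are known for special scalar potentials~\cite{BF,AC,HLY}. Wormholes in halos, or with a variable cosmological term, have also been built by prescribing the halo profile or part of the geometry~\cite{Rahaman,Alencar,Alvarenga}. Bahamonde, Benisty and Guendelman~\cite{BBG} proposed that the mismatch between the two vacua could itself generate a linear potential, and they exhibited a linear term in a wormhole of the diffusive two measures theory. However, that term disappears when the metric is written in terms of the areal radius (Sec.~\ref{sec:old}). To our knowledge, the proposal has not been realised so far.

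In this letter we realise it in the same theory, with constant scalar potentials. We prove the existence of complete wormholes between any two distinct non-positive vacuum energies $\Lambda_\pm$ (Result~1). We show that a regular static solution cannot produce the effect with a centre or a horizon in place of the throat (Result~2). Finally, we derive, with error bounds, the rotation curve
\begin{equation}\label{main}
v^2\simeq\frac{m}{R}+v_0^2+\frac{\gamma R}{2}-\frac{\lambda R^2}{3}\,,\qquad \gamma\simeq\frac{b}{\pi}\,(\Lambda_+-\Lambda_-)
\end{equation}
(Result~3). Here $R$ is the areal radius, $m$ and $b$ are the mass and size of the wormhole, $v_0$ is a constant speed and $\lambda$ is the cosmological constant seen in the halo. None of these quantities appears in the action, so a single Lagrangian serves for all halos.

\subsection{Two measures theory}

A two measures action integrates part of the Lagrangian, $\mathcal L_1$, against a density which is a total derivative, instead of against $\sqrt{-g}$~\cite{GK}. The field equations then make $\mathcal L_1$ constant, and the vacuum energy becomes an integration constant. Benisty and Guendelman~\cite{BG}, motivated by Calogero's model of diffusion~\cite{Calogero}, chose the density $\sqrt{-g}\,\Box\chi$. The condition on $\mathcal L_1$ is then weakened to $\Box\mathcal L_1=0$. The vacuum energy becomes a field $U$ which obeys the wave equation.

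\subsection{Diffusive vacuum energy as the source of a linear potential}

The mechanism can be seen from a Newtonian argument, which serves only as motivation. A static vacuum energy satisfies $\nabla^2U=0$ and sources the Newtonian potential through $\nabla^2\Phi=-U$. Hence
\begin{equation}
U=\lambda-\frac{\gamma}{R}\,,\qquad \Phi=-\frac mR+\frac{\gamma R}{2}-\frac{\lambda R^2}{6}\,.
\end{equation}
The potential is biharmonic, which is also how the linear term arises in the work of Mannheim and Kazanas~\cite{MK}. The coefficient $\gamma$ is now the flux of $\nabla U$. This flux has no local source, so it must arrive through a throat from a region where $U$ is different.

\section{The Action}

We use the signature $(-+++)$ and units with $8\pi G=1$, and we quote masses as lengths. The action of Ref.~\cite{BBG} is
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\,\Big[\tfrac12\mathcal R+V_1+(1+\Box\chi)(X-V_2)\Big]\,,\qquad X=-\tfrac12\epsilon\,\nabla\phi\cdot\nabla\phi\,,
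\end{equation}
where $\mathcal R$ is the Ricci scalar and $\epsilon=\pm1$. We take $V_1$ and $V_2$ to be constants, so that only $V_0=V_2-V_1$ matters. The case $V_0=0$ is the original model of Ref.~\cite{BG}. Let us define
\begin{equation}
U=V_0-X\,,\qquad F=1+\Box\chi\,.
\end{equation}
Up to a divergence, the Lagrangian is $\tfrac12\mathcal R-U+\nabla\chi\cdot\nabla U$. Variations with respect to $\chi$, $\phi$ and the metric give
\begin{gather}
\Box U=0\,,\qquad \nabla_\alpha(F\nabla^\alpha\phi)=0\,,\label{scalars}\\
G_{\alpha\beta}=(\nabla\chi\cdot\nabla U-U)\,g_{\alpha\beta}-\chi_{,\alpha}U_{,\beta}-\chi_{,\beta}U_{,\alpha}+\epsilon F\phi_{,\alpha}\phi_{,\beta}\,.\label{einstein}
\end{gather}
With $P=\epsilon F\,\nabla\phi\cdot\nabla\phi$, the last equation is equivalent to
\begin{equation}\label{ricci}
\mathcal R_{\alpha\beta}=\big(U-\tfrac12P\big)g_{\alpha\beta}-\chi_{,\alpha}U_{,\beta}-\chi_{,\beta}U_{,\alpha}+\epsilon F\phi_{,\alpha}\phi_{,\beta}\,.
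\end{equation}

\section{Spherically symmetric space-time}

\subsection{General equations}

Let $\phi$ and $\chi$ depend only on $r$, and write the metric as
\begin{equation}
ds^2=-A(r)\,dt^2+\frac{dr^2}{A(r)}+C(r)\,d\Omega^2\,,\qquad C=R^2\,.
\end{equation}
The curvature components that we need are
\begin{equation}
\mathcal R^t{}_t=-\frac{(CA')'}{2C}\,,\qquad \mathcal R^\theta{}_\theta=\frac{2-(AC')'}{2C}\,,\qquad G^r{}_r=-\frac1C+\frac{AC'^2}{4C^2}+\frac{A'C'}{2C}\,.
\end{equation}
It is convenient to introduce
\begin{equation}
D=AC\,,\qquad M=\tfrac12CA'\,,\qquad y=\tfrac12AC'\,,\qquad w(U)=\sqrt{2\epsilon(U-V_0)}\,.
\end{equation}
Here $M$ is the Komar mass, and $\phi'=w/\sqrt A$ after a choice of sign. We always assume that $\epsilon(U-V_0)>0$ along the solution, so that $\phi$ is real. This holds if $\epsilon=+1$ and $V_0$ lies below all values of $U$. It also holds if $\epsilon=-1$, $V_0=0$ and $U<0$.

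Equations~\eqref{scalars} integrate to
\begin{equation}\label{charges}
DU'=\gamma\,,\qquad \epsilon FC\sqrt A\,w=2J\,,
\end{equation}
with constants $\gamma$ and $J$. In particular, $P=2Jw/(C\sqrt A)$. The $tt$ and $\theta\theta$ components of \eqref{ricci} read $M'=y'-1=-CU+Jw/\sqrt A$. Therefore
\begin{equation}\label{y}
y=r+M-2m
\end{equation}
for some constant $m$. This is the first integral familiar from scalar field models~\cite{BF}. We obtain the closed system
\begin{equation}\label{system}
M'=-CU+\frac{Jw}{\sqrt A}\,,\qquad D'=2(M+y)\,,\qquad \frac{A'}{A}=\frac{2M}{D}\,,\qquad U'=\frac{\gamma}{D}\,,\qquad C=\frac DA\,,
\end{equation}
in which $\chi$ does not appear. Two useful consequences are
\begin{equation}\label{cons}
D''=2+4M'\,,\qquad (\ln h)'=-\frac{2(r-2m)}{D}\,,\qquad h:=\frac AC\,.
\end{equation}

When these two Ricci equations hold, the difference between the two sides of \eqref{einstein} has mixed components of the form $\mathrm{diag}(e,-e,e,e)$. The $rr$ component thus completes the Einstein equations. In terms of $Q=D\chi'$, it is
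\begin{equation}\label{Q}
\gamma Q=D-y(y+2M)-CDU+\frac{2JwD}{\sqrt A}\,.
\end{equation}
For $\gamma\neq0$ this determines $\chi'$. It remains to check that the function $F$ in \eqref{charges} equals $1+\Box\chi=1+Q'/C$. From \eqref{y} and \eqref{system},
\begin{gather}
[D-y(y+2M)]'=-2(2y+M)M'\,,\qquad (CD)'=2C(2y+M)\,,\nonumber\\
\Big(\frac{D}{\sqrt A}\Big)'=\frac{2y+M}{\sqrt A}\,,\qquad w'=\frac{\epsilon\gamma}{Dw}\,.
\end{gather}
When \eqref{Q} is differentiated, the terms proportional to $2y+M$ cancel by the equation for $M'$. What remains is
\begin{equation}\label{Qprime}
Q'=\frac{2\epsilon J}{w\sqrt A}-C\,,
\end{equation}
which is the required identity. Hence every solution of \eqref{system} with $\gamma\ne0$ and $A,D>0$ solves all the field equations.

\subsection{Asymmetric wormholes joining two prescribed vacua}\label{sec:exist}

Fix $\Lambda_-<\Lambda_+\le0$, $b>0$, $m\in\mathbb R$ and $J\ge0$. If $J>0$, we require $\epsilon(U-V_0)>0$ on the closed interval $[\Lambda_-,\Lambda_+]$. We impose
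\begin{equation}\label{data}
M(0)=m\,,\qquad D(0)=b^2\,,\qquad A(0)=e^{-\pi m/b}\,,
\end{equation}
so that $D'(0)=0$. If $U$ and $J$ are set to zero, these data give the Ellis--Bronnikov metric~\cite{Ellis,Bronnikov73},
\begin{equation}\label{EB}
M=m\,,\qquad D_0=r^2+b^2\,,\qquad A_0=\exp\Big[\frac{2m}{b}\Big(\arctan\frac rb-\frac\pi2\Big)\Big]\,.
\end{equation}
We look for values of $U(0)$ and $\gamma$ such that $U(\pm\infty)=\Lambda_\pm$. No parameter is assumed to be small.

\emph{Global bounds.} In the equation for $M'$, let us temporarily replace $U$ by the nearest point of $[\Lambda_-,\Lambda_+]$. The modified system is locally Lipschitz, and it has $M'\ge0$ for any $U(0)$ and $\gamma$. Then $D''\ge2$ gives $D\ge D_0$. Since $r(M-m)\ge0$,
\begin{equation}
\ln\frac{A(r)}{A(0)}\ge\int_0^r\frac{2m}{D}\,dr\ge-\frac{\pi|m|}{b}\,,\qquad\text{so that}\qquad A\ge A_*:=e^{-2\pi|m|/b}\,.
\end{equation}
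Let us define
\begin{equation}
\kappa^2=\frac{4|\Lambda_-|}{A_*}\,,\qquad \beta=1+\frac{2}{\sqrt{A_*}}\max_{[\Lambda_-,\Lambda_+]}Jw\,.
\end{equation}
Then $2\le D''\le2\beta+\kappa^2D$, and comparison with the linear equation gives
\begin{equation}\label{Dbounds}
r^2+b^2\le D\le b^2\cosh\kappa r+\frac{2\beta}{\kappa^2}(\cosh\kappa r-1)\,.
\end{equation}
It follows that $D$, $1/D$, $D'$, $M$, $\ln A$ and $U$ are bounded on bounded intervals. The solution therefore exists for all real $r$.

\emph{Boundary conditions.} Consider
\begin{equation}
I_-=\int_{-\infty}^0\frac{dr}{D}\,,\qquad I=\int_{-\infty}^{\infty}\frac{dr}{D}\,.
\end{equation}
By \eqref{Dbounds} and dominated convergence, both are continuous functions of $(U(0),\gamma)$. Moreover, $I_*\le I\le\pi/b$ for some $I_*>0$ independent of these two variables. With $\Delta\Lambda=\Lambda_+-\Lambda_-$, the map
\begin{equation}
(U(0),\gamma)\longmapsto\Big(\Lambda_-+\Delta\Lambda\,\frac{I_-}{I}\,,\ \frac{\Delta\Lambda}{I}\Big)
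\end{equation}
sends the rectangle $[\Lambda_-,\Lambda_+]\times[0,\Delta\Lambda/I_*]$ continuously into itself. By Brouwer's theorem it has a fixed point. There $\gamma>0$, $U(-\infty)=U(0)-\gamma I_-=\Lambda_-$ and $U(+\infty)=\Lambda_-+\gamma I=\Lambda_+$. Since $U$ is strictly increasing, it stays inside $(\Lambda_-,\Lambda_+)$. The replacement made above is thus inactive, and we have a smooth solution of \eqref{system}.

\emph{The flux.} For $\kappa|r|\le1$, Eq.~\eqref{Dbounds} implies $D\le\beta(r^2+b^2)(1+\kappa^2r^2)$. Hence
\begin{equation}\label{Ilower}
\beta I\ge\int_{-1/\kappa}^{1/\kappa}\frac{1-\kappa^2r^2}{r^2+b^2}\,dr\ge\frac\pi b-4\kappa\,.
\end{equation}
Together with $I\le\pi/b$, this bounds $\gamma=\Delta\Lambda/I$ on both sides.

\emph{Throat and completeness.} Since $y'\ge1$, the function $C'=2y/A$ has exactly one zero, which is the minimum of $C$. By \eqref{cons}, $h\le h(2m)$. Thus $C=\sqrt{D/h}\ge\mathrm{const}\cdot|r|$, and the area diverges at both ends.

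Because $M$ is strictly increasing, $A'=2M/C$ has a fixed sign near each end. Either $A$ decreases outwards there, or $A'C'>0$ and
\begin{equation}
A''=\frac{2M'-A'C'}{C}\le2|U|+\frac{2Jw}{C\sqrt A}\le\mathrm{const}\,.
\end{equation}
In both cases $A\le\mathrm{const}\cdot(1+r^2)$. Any geodesic with Killing energy $E$ and unit or null tangent obeys $\dot r^2\le E^2+A$, so $r$ stays bounded on bounded intervals of the affine parameter. The other components of the tangent stay bounded as well, because $A$ and $C$ have positive lower bounds. All geodesics are therefore complete.

\emph{The ends.} Consider an end at which $U\to\Lambda<0$. There $D''\ge4C|U|\ge\mathrm{const}\cdot|r|$, so $|D'|\ge\mathrm{const}\cdot r^2$ and $D\ge\mathrm{const}\cdot|r|^3$. By \eqref{cons}, $h$ tends to a positive limit $h_\infty$, and then $D''\sim4|\Lambda|\sqrt{D/h_\infty}$. Multiplying by $D'$ and integrating, we find $D'^2\sim\frac{16}{3}|\Lambda|CD$. Since $y-M=r-2m=o(D')$, we have $M\sim y\sim D'/4$. The sectional curvatures of the $\theta\varphi$ and $t\theta$ planes then satisfy
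\begin{equation}
K_{\theta\varphi}=\frac1C-\frac{y^2}{CD}\to\frac\Lambda3\,,\qquad K_{t\theta}=-\frac{My}{CD}\to\frac\Lambda3\,.
\end{equation}
The Ricci components $K_{tr}+2K_{t\theta}$ and $K_{t\theta}+K_{r\theta}+K_{\theta\varphi}$ both equal $U-P/2$, which tends to $\Lambda$. So $K_{tr}$ and $K_{r\theta}$ also tend to $\Lambda/3$. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{For any $\Lambda_-<\Lambda_+\le0$, $b>0$, $m\in\mathbb R$ and $J\ge0$, with $\phi$ real as specified above, the theory has a smooth solution on $-\infty<r<\infty$ with the data \eqref{data} and $U(\pm\infty)=\Lambda_\pm$. Every such solution is a geodesically complete wormhole with one throat and no horizon. At an end with $\Lambda_\pm<0$, its curvature tends to that of anti-de Sitter space with cosmological constant $\Lambda_\pm$. Its flux obeys}
\begin{equation}\label{flux}
\frac b\pi\,(\Lambda_+-\Lambda_-)\ \le\ \gamma\ \le\ \frac{\beta}{1-4\kappa b/\pi}\;\frac b\pi\,(\Lambda_+-\Lambda_-)\,,
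\end{equation}
\emph{where the upper bound requires $\kappa b<\pi/4$.}
\medskip

The two bounds agree when the wormhole is much smaller than the anti-de Sitter radii and $Jw\ll1$, at fixed $m/b$. This is the second relation in \eqref{main}.

\subsection{Absence of regular centres and horizons}

Consider now any solution of \eqref{system} with $\gamma\ne0$. The coordinate $r$ is an affine parameter on radial light rays. A regular centre or Killing horizon would therefore lie at a finite value $r_*$, where $D=AC$ is smooth and vanishes. Then $D\le\mathrm{const}\cdot|r-r_*|$, and $U=\int\gamma\,dr/D$ diverges. This is impossible at a regular point, since $U$ is a function of $\nabla\phi\cdot\nabla\phi$.

A non-singular solution must thus extend to all real $r$. For $J=0$ we can classify these solutions. After a reflection of $r$ we have $\gamma>0$. Suppose that $U\ge0$ somewhere, so that $U\ge U_1>0$ and $M'=-CU<0$ for large $r$. If $M$ were bounded below, then $y\to\infty$, $C$ would eventually increase, and $M'$ would stay below a negative constant, a contradiction. Hence $M\to-\infty$. So $A$ eventually decreases, and $D\le\mathrm{const}\cdot C$ for large $r$. There are three possibilities.
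\begin{enumerate}
\item $y>0$ for all large $r$. Then $CU$ increases, and $y'=1-CU$ forces $CU\le1$. So $y$ is non-decreasing, while $C$ and $D$ are bounded. But then $(\ln C)'=2y/D$ has a positive lower bound, which contradicts the boundedness of $C$.
\item $y\le0$ for all large $r$. Then $D'\le2M\to-\infty$, which contradicts $D>0$.
\item There are points $r_n\to\infty$ with $y=0\le y'$. At these points $C\le1/U_1$, so $D(r_n)$ is bounded, while $D'(r_n)=2M(r_n)\to-\infty$. Since $D''\le2$, we get $D(r_n+1)\le D(r_n)+D'(r_n)+1<0$ for large $n$, again a contradiction.
\end{enumerate}
Therefore $U<0$ everywhere and $D''>2$. We shift $r$ so that the minimum $b^2$ of $D$ lies at $r=0$, which gives $M(0)=m$. The rescaling $t\to t/k$, $r\to kr$ multiplies $A$ by $k^2$ and preserves $m/b$, so it can be used to reach \eqref{data}. Finally, $D\ge D_0$ shows that $U$ has finite limits at both ends.

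\medskip\noindent\textbf{Result 2.} \emph{A static, spherically symmetric solution with $\gamma\neq0$ has neither a regular centre nor a regular Killing horizon. If $J=0$ and the solution extends to all real $r$, it is one of the wormholes of Result 1.}
\medskip

In particular, a regular static black hole cannot carry the flux. For $J=0$, the condition $\Lambda_+\le0$ in Result~1 cannot be relaxed.

\section{Areal coordinates and galaxy halos}

A circular geodesic has angular velocity $\Omega^2=A'/C'$. Its speed relative to a static observer is
\begin{equation}\label{v}
v^2=\frac{CA'}{AC'}=\frac My=R\,\frac{d\Phi}{dR}\,,\qquad \Phi=\tfrac12\ln A\,.
\end{equation}
Both $v$ and $R$ are independent of the coordinates. A linear potential affects orbits only if it appears in the function $v(R)$.

\subsection{The earlier wormhole}\label{sec:old}

The solution of Ref.~\cite{BBG} has $C=(r+a/2)^2+c^2/4$ and $h'=2(r_0-r)/C^2$, with constants $a$, $c$ and $r_0$. Up to a shift of $r$, it is the metric of Ref.~\cite{BF}. Writing $2(r-r_0)=C'-(a+2r_0)$ and integrating from infinity, we find
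\begin{align}
A&=1+h_\infty R^2-(a+2r_0)R^2\int_R^\infty\frac{dx}{x^3\sqrt{x^2-c^2/4}}\nonumber\\
&=1+h_\infty R^2-\frac{a+2r_0}{3R}+O(R^{-3})\,.
\end{align}
There is no linear term. The one found in Ref.~\cite{BBG} comes from expanding $h_\infty R^2$ in a shifted radial coordinate. Note also that $A>0$ at infinity requires $h_\infty\ge0$. The horizon-free members of that family therefore have non-positive cosmological constants as well.

\subsection{The rotation curve}

We return to the system \eqref{system} with the data \eqref{data}, $\gamma>0$ and $J\ge0$. Choose an outer radius $L\ge b$ and define $\lambda$ and $v_0$ by
\begin{equation}\label{lambda}
U(L)=\lambda-\frac\gamma L\,,\qquad v_0^2=Jw(\lambda)\,,
\end{equation}
with $v_0=0$ if $J=0$. For the wormholes of Result~1 we have $0<\int_L^\infty dr/D<1/L$, and hence $0<\lambda-\Lambda_+<\gamma/L$. In what follows, however, $\lambda$ may have either sign. We assume that
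\begin{equation}\label{hyp}
\delta:=\gamma L+|\lambda|L^2+v_0^2\ln\frac{eL}{b}\le\delta_0\,,\qquad\text{and}\qquad 2\epsilon(\lambda-V_0)\ge\frac{24\gamma}{b}\quad\text{if }J>0\,.
\end{equation}
The small constant $\delta_0$, and all constants implied by $O(\cdot)$, depend only on an upper bound for $|m|/b$. On $0\le r\le L$ we write
\begin{equation}
s=r+b\,,\qquad T=v_0^2+\gamma s+|\lambda|s^2\,,\qquad \eta=\delta+\frac bs\,,\qquad \Sigma=\frac bs+T\,.
\end{equation}
Then $T=O(\delta)$ and $\int_0^L(T/s)\,dr=O(\delta)$. The functions in \eqref{EB} satisfy $s^2/2\le D_0\le s^2$, $D_0=s^2[1+O(b/s)]$ and $\ln A_0=O(b/s)$.

\emph{Control of the metric.} Suppose first that the function $U$ in the equation for $M'$ obeys
\begin{equation}\label{H}
\lambda-\frac{6\gamma}{s}\le U\le\lambda\,.
\end{equation}
If $J>0$, then \eqref{hyp} gives $|w^2-w(\lambda)^2|\le w(\lambda)^2\,b/(2s)$. So $w$ is comparable with $w(\lambda)$, and $Jw=v_0^2[1+O(b/s)]$.

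On any interval starting at $r=0$ on which $D/D_0$ and $A/A_0$ lie in $[\frac12,2]$, we have $M'=O(T)$. Since $T$ is increasing, integration gives $M-m=O(rT)$ and $D-D_0=O(r^2T)$. Moreover,
\begin{equation}
\Big(\ln\frac A{A_0}\Big)'=\frac{2(M-m)}{D}+2m\Big(\frac1D-\frac1{D_0}\Big)=O\Big(\frac Ts\Big)\,.
\end{equation}
Thus
\begin{equation}\label{close}
D=D_0\,[1+O(\delta)]\,,\qquad A=A_0\,[1+O(\delta)]\,.
\end{equation}
For small $\delta_0$, the two ratios cannot reach $\frac12$ or $2$. By continuity, the solution exists and obeys \eqref{close} on all of $[0,L]$.

\emph{Verification of \eqref{H}.} Equation \eqref{lambda} gives
\begin{equation}\label{Uint}
\lambda-U=\frac\gamma L+\gamma\int_r^L\frac{dr}{D}\,.
\end{equation}
Whenever $D\ge D_0/2\ge s^2/4$, the right-hand side lies between $0$ and $2\gamma/s+4\gamma/s$. This proves \eqref{H} for the wormholes of Result~1, where $D\ge D_0$.

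To construct a solution with a prescribed $\lambda$ of either sign, replace $U$ in the equation for $M'$ by the nearest point of the interval \eqref{H}. By the previous step, the solution reaches $r=L$ with $D\ge D_0/2$ for every $U(0)$. The difference $U(L)-U(0)$ is continuous in $U(0)$ and lies in $[0,4\gamma/b]$. Some value of $U(0)$ therefore gives \eqref{lambda}, and then \eqref{Uint} shows that the replacement is inactive.

\emph{Expansion.} By \eqref{close}, each of $A$, $A^{-1/2}$, $C/s^2$ and $s^2/D$ equals $1+O(\eta)$. Equation \eqref{Uint} becomes
\begin{equation}\label{Uexp}
U=\lambda-\frac\gamma s\,[1+O(\eta)]\,,
\end{equation}
and therefore $M'=v_0^2+\gamma s-\lambda s^2+O(\eta T)$. The integral of the error is $O(\delta sT+\delta b)$, and the lower limit $s=b$ contributes $O(\delta b)$. Hence
\begin{equation}\label{Mexp}
\frac Ms=\frac ms+v_0^2+\frac{\gamma s}{2}-\frac{\lambda s^2}{3}+O(\delta\Sigma)\,,\qquad y=s\,[1+O(\eta)]\,.
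\end{equation}
For $r\ge c_1b$, with $c_1$ a large enough constant, $\eta$ is small. We may then divide $M$ by $y$ to obtain $v^2$, and replace $s$ by $R=s[1+O(\eta)]$.

The other metric coefficient is $g^{RR}=AR'^2=y^2/D$. By \eqref{Q},
\begin{equation}\label{gRR}
g^{RR}=1-\frac{2My}{D}-CU+\frac{2Jw}{\sqrt A}-\frac{\gamma Q}{D}\,.
\end{equation}
Equation \eqref{Q} also gives $\gamma Q(0)=b^2+m^2+O(\delta b^2)$, and \eqref{hyp} gives $\gamma J/w=O(bv_0^2)$. Integrating \eqref{Qprime}, we find
\begin{equation}\label{Qexp}
\gamma Q=b^2+m^2-\frac{\gamma s^3}{3}\,[1+O(\eta)]+O(\delta b^2+bv_0^2s)\,.
\end{equation}
So $\gamma Q/D=-\gamma s/3+O(\eta\Sigma)$. When this, \eqref{Uexp} and \eqref{Mexp} are inserted in \eqref{gRR}, the terms in $v_0^2$ cancel. We arrive at the following statement.

\medskip\noindent\textbf{Result 3.} \emph{Let $L\ge b$, $\gamma>0$, $J\ge0$ and $\lambda\in\mathbb R$ satisfy \eqref{hyp}. Then there is a solution on $0\le r\le L$ obeying \eqref{data} and \eqref{lambda}. For $c_1b\le r\le L$, this solution, and any wormhole of Result 1 with these parameters, has}
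\begin{align}
v^2&=\frac mR+v_0^2+\frac{\gamma R}{2}-\frac{\lambda R^2}{3}+O(\mathcal E)\,,\label{curve}\\
g^{RR}&=1-\frac{2m}{R}+\frac{\gamma R}{3}-\frac{\lambda R^2}{3}+O(\mathcal E)\,,\label{space}
\end{align}
\emph{where}
\begin{equation}
\mathcal E=\Big(\delta+\frac bR\Big)\Big(\frac bR+v_0^2+\gamma R+|\lambda|R^2\Big)\,.
\end{equation}
\emph{The constants $\delta_0$, $c_1$ and those in $O(\cdot)$ depend only on a bound for $|m|/b$.}
\medskip

Wherever $\gamma R$ is comparable with the largest term in the second factor, the error is smaller than the linear term by a factor of order $\delta+b/R$. For $J=0$, Eq.~\eqref{curve} has the form used in the fits of Ref.~\cite{MO}. For $J>0$ it also contains a flat part. This is the logarithmic potential known from mimetic gravity~\cite{DR,SG}, which now occurs in a complete space-time. At fixed $m/b$, Eq.~\eqref{flux} makes $\gamma$ approximately proportional to the mass, as envisaged in Ref.~\cite{BBG}. The other factor is the difference of the two cosmological constants.

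The case of a positive cosmological constant is covered up to $L$ of order $\sqrt{\delta_0/\lambda}$, provided that the other terms in $\delta$ remain small. If $0<\lambda\le\gamma/(3b)$, then \eqref{Uint} and $D\le2D_0$ give $U(0)<\lambda-\pi\gamma/(8b)<0$. The estimates of Sec.~\ref{sec:exist} then apply on $r\le0$. The halo is thus attached through a throat to a complete anti-de Sitter end.

As an illustration, take $b=10^{12}\,$cm and $|m|\le b$, the scale of the compact object in the Galactic centre, and $\gamma=3\times10^{-30}\,\mathrm{cm}^{-1}$, close to the universal coefficient of Ref.~\cite{MO}. Equation \eqref{flux} gives $\Lambda_+-\Lambda_-\simeq10^{-41}\,\mathrm{cm}^{-2}$. For $L=100\,$kpc, $|\lambda|\lesssim10^{-53}\,\mathrm{cm}^{-2}$ and $v_0\le200\,$km/s, one has $\delta\lesssim10^{-5}$.

\section{The behaviour of the scalar fields}

Both scalar fields are smooth and follow by quadrature from $\phi'=w/\sqrt A$ and $\chi'=Q/D$. From \eqref{einstein}, the energy density and the pressures satisfy
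\begin{equation}
\rho+p_t=0\,,\qquad \rho+p_r=\frac{2Jw}{C\sqrt A}-\frac{2\gamma Q}{CD}\,.
\end{equation}
For the wormholes of Result~1, Eq.~\eqref{Qprime} shows that $Q\to-\infty$ as $r\to+\infty$. The null energy condition therefore holds far enough from the throat on our side. If $J=0$, then $Q$ decreases strictly from $+\infty$ to $-\infty$, and the condition holds exactly outside one sphere. By \eqref{Qexp}, the radius of this sphere is approximately $[3(b^2+m^2)/\gamma]^{1/3}$ whenever this value lies well inside the range of Result~3. For the numbers above it is less than a parsec. The same pair of fields thus supplies the exotic matter at the throat and a halo which respects the null energy condition.

The halo can be distinguished from dark matter by lensing. In a weak field, light responds to $\Phi+\Psi$, where $d\Psi/dR=(1-g^{RR})/(2R)$. By \eqref{curve} and \eqref{space}, the halo contributes $v_0^2/R+\gamma/3$ to $d(\Phi+\Psi)/dR$ at leading order. Pressureless matter with the same rotation curve would contribute $2v_0^2/R+\gamma$. Both terms bend light towards the galaxy. The flat term gives one half of the dark matter value, and the linear term gives one third.

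\section{Conclusions}

In the diffusive two measures theory, a wormhole between universes with different vacuum energies carries a conserved flux, and this flux is the slope of a linear potential that acts on orbits. We have proved that such wormholes exist for all $\Lambda_-<\Lambda_+\le0$, bounded the slope in terms of the size of the wormhole and $\Lambda_+-\Lambda_-$, and derived the rotation curve with an error estimate. This gives a coordinate-independent realisation of the proposal of Ref.~\cite{BBG}, with no function in the action adjusted to the halo.

Three questions remain open. First, for a positive vacuum energy on our side we have obtained the throat and the halo, but no continuation through a cosmological horizon. By Result~2, a regular continuation cannot be static. Second, we have not analysed stability. The kinetic term $\nabla\chi\cdot\nabla U$ is indefinite, and the Ellis--Bronnikov wormhole and its anti-de Sitter version have unstable radial modes~\cite{GGS,BCKY}, so a similar mode should be expected here. Third, the stars have been treated as test particles, and no fit to data has been made. Such a fit should include the baryonic disc and the reduced lensing found above, which may constrain the model strongly.

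\end{document}
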